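\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ee}{\mathbf{e}}
\begin{document}

\begin{center}
{\bf $N$-supersoliton solutions of the lattice supersymmetric KdV equation and their completeness}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The $N$-supersoliton solution of the lattice supersymmetric KdV equation of Xue, Levi and Liu is obtained in closed form and proved for every $N$. The formula covers the whole two-parameter family of super-bilinear systems introduced by Carstea, both fully discrete and semidiscrete, and its fermionic interaction coefficients are hafnians. These solutions are complete: up to an additive constant, every regular solution on a rectangle of $L_1\times L_2$ squares is an $(L_1+L_2+1)$-supersoliton. The regularity condition is necessary and the number of solitons is optimal. It is also shown that Carstea's two discretisations are equivalent, and a Pfaffian Darboux transformation is constructed on an arbitrary background.
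\end{abstract}

\section{Introduction}

For the continuous supersymmetric KdV equation \cite{manin,mathieu}, Liu and Ma\~nas \cite{lm} constructed Pfaffian solutions by a reduced binary Darboux transformation. The Hirota method showed that the odd parameter of a supersoliton is dressed at each collision \cite{crg}. On the lattice, the solitons of the bosonic potential KdV equation are known in Casoratian and Cauchy matrix form \cite{hz,nah,zz}.

Xue, Levi and Liu \cite{xll} found a lattice version of the supersymmetric equation, with a Lax pair and consistency around the cube. Let a subscript $1$, $2$ or $12$ on a field denote a unit shift in $n_1$, $n_2$ or both. After a scaling, their system for an even field $u$ and an odd field $\psi$ is
\begin{equation}\label{xll}
\begin{aligned}
\psi_{12}-\psi&=h\frac{\psi_1-\psi_2}{1-u_1+u_2},\\
u_{12}-u&=h\frac{u_1-u_2}{1-u_1+u_2}+h\frac{2-u_1+u_2}{(1-u_1+u_2)^2}(\psi_1-\psi_2)(\psi_2-\psi).
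\end{aligned}
\end{equation}
Carstea \cite{carstea} put $u=g/f$, $\psi=\gamma/f$ and introduced the bilinear family
\begin{gather}
\gamma_{12}f-\gamma f_{12}=h(\gamma_1f_2-\gamma_2f_1),\label{b1}\\
g_{12}f-gf_{12}-h(g_1f_2-g_2f_1)-m_1\gamma_{12}\gamma+hm_2\gamma_1\gamma_2=0,\label{b2}\\
h(g_1f_2-g_2f_1)-h(f_1f_2-ff_{12})+m_3\gamma_{12}\gamma+hm_4\gamma_1\gamma_2=0,\label{b3}
\end{gather}
together with its semidiscrete version. His variables are $n=n_1-n_2$ and $m=n_1$. He found two-supersoliton solutions whenever
\begin{equation}\label{cond}
m_1=m_2,\qquad m_3=m_2+m_4 .
\end{equation}
He found three-supersoliton solutions in two cases: $(m_2,m_4)=(-2,1)$, which is (\ref{xll}), and $(m_2,m_4)=(-1,1)$, which he proposed as a second discretisation. A travelling wave reduction of (\ref{xll}) was studied later in \cite{ct}. To our knowledge no formula for more than three supersolitons has been given, and it has not been determined which solutions are supersolitons.

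We settle both questions. Theorem \ref{sol} gives the $N$-supersoliton solution for all $N$ and all parameters satisfying (\ref{cond}). Theorem \ref{complete} characterises the solutions on a finite rectangle that are supersolitons. They are all the solutions for which certain explicit differences of $u$ are invertible. So the soliton formula is the general solution of the equation on such a domain.

The method is to write the system as a discrete Moutard equation with a skew-symmetric quadratic constraint. The Pfaffian transformation of the unconstrained Moutard equation is due to Nimmo and Schief \cite{ns}; see also \cite{doliwa}. Skew-symmetric couplings of this kind are known from the symmetry reductions of BKP \cite{lw} and from coupled derivative mKdV equations \cite{ih,tsuchida}. Preserving a reduction by means of a Sylvester equation is an idea used in \cite{lm}, and our treatment of multiple eigenvalues follows the generalised Cauchy matrix approach \cite{zz}.

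Section 2 contains the Moutard form and the Darboux transformation. Section 3 derives the supersolitons, and section 4 proves their completeness.

\section{Lattice super-KdV and the discrete Moutard equation}

The fields take values in a complex Grassmann algebra $\Lambda=\Lambda_0\oplus\Lambda_1$ with infinitely many generators, each element involving finitely many of them. An element is invertible exactly when its body, that is its complex part, is nonzero. The parameters $m_i$ and $h$ are complex, with $h\ne0,\pm1$. The index $\nu=1,2$ labels the lattice directions, and
$$p_1=1-h,\qquad p_2=-1-h .$$

Where $f$ is invertible put $M=hf_1f_2/(ff_{12})$. Division by $ff_{12}$ turns (\ref{b1})--(\ref{b3}) into
\begin{equation}\label{nl}
\begin{aligned}
\psi_{12}-\psi&=M(\psi_1-\psi_2),\\
u_{12}-u&=M(u_1-u_2)+m_1\psi_{12}\psi-m_2M\psi_1\psi_2,\\
M(1-u_1+u_2)&=h+m_3\psi_{12}\psi+m_4M\psi_1\psi_2 .
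\end{aligned}
\end{equation}
We take (\ref{nl}), with $M$ as an auxiliary even unknown, as the nonlinear form of the family. Its last equation forces $M$ and $1-u_1+u_2$ to be invertible.

\begin{lemma}\label{gauge}
For a solution of (\ref{nl}) on $\mathbb Z^2$ or on a rectangle there is an even field $w$, unique up to a constant, with $w_\nu-w=\psi\psi_\nu$. For $a\in\mathbb C$, the fields $u-aw$, $\psi$, $M$ solve (\ref{nl}) with parameters $(m_1-a,m_2-a,m_3-a,m_4)$.
\end{lemma}

\begin{proof}
Along the two paths across a square, $w_{12}-w=\psi_\nu(\psi_{12}-\psi)$. This equals $-M\psi_1\psi_2$ for both values of $\nu$, so $w$ exists. Also $M(w_1-w_2)=\psi(\psi_{12}-\psi)=-\psi_{12}\psi$. Substituting these two relations in (\ref{nl}) gives the claim.
\end{proof}

In particular $u\mapsto u+w$ maps (\ref{xll}) to Carstea's second discretisation. The equivalence that he observed between their continuum limits therefore holds already on the lattice.

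Assume (\ref{cond}). The field $v=u-m_2w$ corresponds to the parameters $(0,0,m_4,m_4)$. On the $\Lambda_0$-module $V=\Lambda_0\oplus\Lambda_0\oplus\Lambda_1$ define
$$\la X,Y\ra=X^1Y^0-X^0Y^1+2m_4X^2Y^2,\qquad X=(X^0,X^1,X^2).$$
This form is skew-symmetric, because the last components anticommute. For $X=(1,v,\psi)$ the system (\ref{nl}) is equivalent to
\begin{gather}
X_{12}-X=M(X_1-X_2),\label{mout}\\
p_1+p_2+M(p_1-p_2)=\la X_{12},X\ra+M\la X_1,X_2\ra .\label{con}
\end{gather}
In the rest of this section $X$ is any $V$-valued solution of these two equations. All scalars and matrix entries are even, so they commute.

As in Lemma \ref{gauge}, the Moutard equation (\ref{mout}) provides a potential $z$ with
\begin{equation}\label{z}
z_\nu-z=p_\nu+\la X,X_\nu\ra .
\end{equation}
It satisfies $z_{12}-z=p_1+p_2-M\la X_1,X_2\ra$ and $M(z_2-z_1)=M(p_2-p_1)+\la X_{12},X\ra$. Hence (\ref{con}) is equivalent to
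\begin{equation}\label{zcon}
z_{12}-z=M(z_2-z_1).
\end{equation}

\subsection{Linear problem and Darboux transformation}

Let $\cK$ be a constant square matrix, $\phi$ a column with entries in $\Lambda_0$, and $W$ a column with entries in $V$. Put $y=\la W,X\ra$ and $\chi=\cK\phi+y$. The linear problem is
\begin{align}
\phi_{12}-\phi&=M(\phi_1-\phi_2),\label{l0}\\
W_\nu-W&=\phi_\nu X-\phi X_\nu,\label{l1}\\
\chi_\nu+\chi&=(z_\nu-z)(\phi_\nu-\phi).\label{l2}
\end{align}
Equations (\ref{mout}), (\ref{l0}) and (\ref{l1}) give
\begin{equation}\label{yW}
y_\nu=\la W,X_\nu\ra+\la X,X_\nu\ra\phi_\nu,\qquad W_{12}=W+M(\phi_1X_2-\phi_2X_1),
\end{equation}
where the second formula results from either path across the square.

\begin{lemma}\label{lax}
If the matrices $p_\nu\pm\cK$ are invertible, any value of $(\phi,W)$ at one point extends uniquely to a solution of (\ref{l0})--(\ref{l2}).
\end{lemma}

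\begin{proof}
Given (\ref{l1}), equation (\ref{l2}) can be written in either of the forms
\begin{align*}
(p_\nu-\cK)\phi_\nu&=(z_\nu-z+\cK)\phi+\la W,X+X_\nu\ra,\\
(p_\nu+\cK)\phi&=(z_\nu-z-\cK)\phi_\nu-\la W_\nu,X+X_\nu\ra .
\end{align*}
So each edge carries an invertible linear map, and it remains to check compatibility on a square. Define $\phi_{12}$ by (\ref{l0}) and $W_{12}$ by (\ref{yW}). By (\ref{zcon}), the value of $\chi_{12}$ required by (\ref{l2}) along either path satisfies
$$\chi_{12}-\chi-M(\chi_1-\chi_2)=M(z_{12}-z_1-z_2+z)(\phi_1-\phi_2).$$
By (\ref{yW}) and (\ref{z}), the expression $y_{12}-y-M(y_1-y_2)$ has the same value. Thus $\chi-\cK\phi-y$ satisfies the Moutard equation. It vanishes at three vertices, hence also at the fourth.
\end{proof}

For columns write $a\wedge a'=aa'^T-a'a^T$. Let $\la W,W^T\ra$ be the matrix of pairings of the entries of $W$.

\begin{theorem}\label{dt}
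Let $(\phi,W)$ be a solution of (\ref{l0})--(\ref{l2}) of even length. There is a skew-symmetric matrix $\Omega$, unique up to a constant, with $\Omega_\nu-\Omega=\phi\wedge\phi_\nu$. The matrix
$$\Sigma=\cK\Omega+\Omega\cK^T+\la W,W^T\ra-\phi\wedge\chi$$
is constant. Suppose that $\Sigma=0$, and put $P=\Pf\Omega$ and $\theta=\Omega^{-1}\phi$. Then, where $P$ is invertible,
$$X'=X-\theta^TW,\qquad z'=z-\theta^T\chi,\qquad M'=M\frac{P_1P_2}{PP_{12}}$$
satisfy (\ref{mout})--(\ref{zcon}).
\end{theorem}

\begin{proof}
Both paths across a square give $\Omega_{12}=\Omega+M\phi_2\wedge\phi_1$, so $\Omega$ exists. By (\ref{l1}) and (\ref{yW}), the increment of $\la W,W^T\ra$ along an edge is $y\wedge\phi_\nu+\phi\wedge y_\nu$. Therefore $\Sigma_\nu-\Sigma=(\chi+\chi_\nu)\wedge(\phi_\nu-\phi)$, which vanishes by (\ref{l2}).

We use the identity $\Pf(\Omega+a\wedge a')=(1+a'^T\Omega^{-1}a)\Pf\Omega$. It gives
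$$\sigma_\nu:=P_\nu/P=1+\phi_\nu^T\theta,\qquad \sigma_{12}:=P_{12}/P=1+M\phi_1^T\Omega^{-1}\phi_2 .$$
Since $\Omega^{-1}$ is skew-symmetric,
\begin{gather*}
\Omega_\nu\Omega^{-1}\phi_\nu=\sigma_\nu\phi_\nu,\qquad \Omega_{12}\Omega^{-1}\phi_\nu=\sigma_{12}\phi_\nu,\\
\Omega_{12}\theta=\phi_{12}-M(\sigma_2\phi_1-\sigma_1\phi_2).
\end{gather*}
Consequently
\begin{equation}\label{th}
\theta_\nu=\frac{\Omega^{-1}\phi_\nu}{\sigma_\nu},\qquad \theta_{12}-\theta=M'(\theta_1-\theta_2),\qquad X'_\nu=\frac{X_\nu}{\sigma_\nu}-\theta_\nu^TW .
\end{equation}
Put $Y=X_1/\sigma_1-X_2/\sigma_2$. From (\ref{yW}),
\begin{gather*}
X_{12}-X-\theta^T(W_{12}-W)=M'\sigma_{12}Y,\\
(\theta_1-\theta_2)^T(W_{12}-W)=(\sigma_{12}-1)Y .
\end{gather*}
Hence
\begin{align*}
X'_{12}-X'&=M'\sigma_{12}Y-M'(\theta_1-\theta_2)^TW_{12}\\
&=M'\bigl(Y-(\theta_1-\theta_2)^TW\bigr)=M'(X'_1-X'_2).
\end{align*}
This is the transformation of \cite{ns}, and it used only (\ref{mout}), (\ref{l0}) and (\ref{l1}).

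Let $\varepsilon=(-1)^{n_1+n_2}$. By (\ref{zcon}) and (\ref{l2}), the pair $(\varepsilon z,\varepsilon(\chi-z\phi))$ satisfies (\ref{mout}) and (\ref{l1}) in place of $(X,W)$. Its transform is $\varepsilon z'$, because $\theta^T\phi=0$. So $z'$ satisfies (\ref{zcon}) with $M'$.

It remains to prove (\ref{z}) for $z'$. By (\ref{th}) and (\ref{yW}),
$$\la X',X'_\nu\ra=\la X,X_\nu\ra+\theta_\nu^Ty-\theta^Ty_\nu/\sigma_\nu+\theta^T\la W,W^T\ra\theta_\nu .$$
Since $\Sigma=0$, the last term equals $(1-1/\sigma_\nu)\theta^T\chi-\theta^T\cK\phi_\nu/\sigma_\nu+\theta_\nu^T\cK\phi$. Thus
$$\la X',X'_\nu\ra=\la X,X_\nu\ra+\theta^T\chi-\theta_\nu^T\chi_\nu+(\theta_\nu-\theta/\sigma_\nu)^T(\chi+\chi_\nu).$$
The final term vanishes by (\ref{l2}), as $\theta_\nu-\theta/\sigma_\nu=\Omega^{-1}(\phi_\nu-\phi)/\sigma_\nu$.
\end{proof}

\begin{remark}
If $X^0=1$, then $W^0-\phi$ is constant by (\ref{l1}). Choosing this constant to be zero gives $X'^0=1$. The theorem then maps any solution of the lattice super-KdV system to another one, with tau function $fP$. For $\cK=\operatorname{diag}(b_i)$ with $b_i+b_j\ne0$, the equation $\Sigma=0$ expresses $\Omega$ algebraically through the eigenfunctions of Lemma \ref{lax}.
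\end{remark}

\section{The $N$-supersoliton solution}

Take $c_i\in\Lambda_0$, $\zeta_i\in\Lambda_1$ and complex numbers $b_i\ne\pm p_1,\pm p_2$, for $i=1,\dots,N$. Assume $b_i+b_j\neq0$ for all $i,j$. Put
$$e^{\eta_i}=\left(\frac{p_1+b_i}{p_1-b_i}\right)^{n_1}\left(\frac{p_2+b_i}{p_2-b_i}\right)^{n_2},\qquad s_{ij}=\frac{b_i-b_j}{b_i+b_j}.$$
In the notation of \cite{carstea}, $\eta_i=k_in+\omega_ihm$ and
$$b_i=(1+h)\frac{e^{k_i}-1}{e^{k_i}+1},\quad e^{h\omega_i}=\frac{1-he^{-k_i}}{1-he^{k_i}},\quad a_{ij}=s_{ij}^2,\quad \alpha_{ij}=\frac1{s_{ij}} .$$

For a set $S$ of indices, let $b_S$ and $\eta_S$ be the sums of the $b_i$ and the $\eta_i$ over $S$. Let $c_S$ and $\zeta_S$ be the products of the $c_i$ and the $\zeta_i$, in increasing order of the index. Let $s_S$ be the product of the $s_{ij}$ over $i<j$ in $S$. For disjoint sets $I,J$ define
$$H_J=\sum_{\mathcal P}\prod_{\{i,j\}\in\mathcal P}\frac{2}{b_i+b_j},\qquad
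T_{IJ}=s_I^2\,s_J\Bigl(\prod_{j\in J,\ i\in I}s_{ji}\Bigr)H_J\,c_I\,\zeta_J\,e^{\eta_I+\eta_J}.$$
Here $\mathcal P$ runs over the collections of $\lfloor|J|/2\rfloor$ disjoint pairs in $J$. Thus $H_J=1$ for $|J|\le1$, and $H_J$ is a hafnian for even $|J|$.

\begin{theorem}\label{sol}
Assume (\ref{cond}). For every $N$, the functions
\begin{equation}\label{ns}
\begin{gathered}
f=\sum_{|J|\ \mathrm{even}}m_4^{|J|/2}\,T_{IJ},\qquad \gamma=\sum_{|J|\ \mathrm{odd}}m_4^{(|J|-1)/2}\,T_{IJ},\\
g=\sum_{|J|\ \mathrm{even}}\Bigl(m_4^{|J|/2}\,b_I-\frac{m_2}{2}\,m_4^{|J|/2-1}\,b_J\Bigr)T_{IJ}
\end{gathered}
\end{equation}
solve (\ref{b1})--(\ref{b3}). The sums run over disjoint $I,J\subset\{1,\dots,N\}$, and the term with $b_J$ is omitted when $J$ is empty.
\end{theorem}

\begin{proof}
{\it Step 1: matrix form.} For use in section 4, let $K$ be any complex $N\times N$ matrix such that $p_\nu-K$ is invertible and $K$, $-K$ have no common eigenvalue. Let $\rho$ be a complex column with $(p_\nu-K)\rho_\nu=(p_\nu+K)\rho$, and let $c\in\Lambda_0^N$, $\zeta\in\Lambda_1^N$. The Sylvester equations
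\begin{equation}\label{syl}
KG+GK^T=K\rho\wedge\rho,\qquad K^TA+AK=K^Tc\wedge c+2m_4\zeta\zeta^T
\end{equation}
have unique solutions, and these are skew-symmetric. Add an index $N+1$ by setting $\hat K=K\oplus0$, $\hat\rho=(\rho,1)$, $\hat c=(c,1)$, $\hat\zeta=(\zeta,0)$ and
$$\hat G=\begin{pmatrix}G&\rho\\-\rho^T&0\end{pmatrix},\qquad \hat A=\begin{pmatrix}A&c\\-c^T&0\end{pmatrix}.$$
Then (\ref{syl}) holds with hats. The right-hand side of its second equation becomes $\la C,C^T\ra$, where $C=(\hat c,\hat K^T\hat c,\hat\zeta)$ is a column with entries in $V$. Moreover
$$\hat G_\nu-\hat G=\hat\rho_\nu\wedge\hat\rho .$$
This is clear for the border. For the block $G$ it follows from uniqueness in (\ref{syl}), since $K(\rho_\nu+\rho)\wedge(\rho_\nu-\rho)=0$.

Apply Theorem \ref{dt} to the seed $X=0$, $M=h$, $z=p_1n_1+p_2n_2$, with
$$\cK=\begin{pmatrix}\hat K&0\\0&-\hat K^T\end{pmatrix},\quad \phi=\begin{pmatrix}\hat\rho\\0\end{pmatrix},\quad W=\begin{pmatrix}0\\-C\end{pmatrix},\quad \Omega=\begin{pmatrix}-\hat G&1\\-1&\hat A\end{pmatrix}.$$
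Equations (\ref{l0})--(\ref{l2}) follow from the recursion for $\rho$, and $\Sigma=0$ is (\ref{syl}) with hats. Dropping the primes, we obtain the solution
\begin{equation}\label{mat}
X=C^T(1-\hat G\hat A)^{-1}\hat\rho,\qquad M=h\frac{f_1f_2}{ff_{12}},\qquad z=p_1n_1+p_2n_2-\frac{\partial f}{f}.
\end{equation}
Here $f=\pm\Pf\Omega$ is the polynomial square root of $\det(1-\hat G\hat A)$ with constant term $1$, and $\partial$ is the derivation with $\partial\rho=K\rho$. The formula for $z$ uses $\partial\Omega=\phi\wedge\chi$, which gives $\partial f/f=\theta^T\chi$.

{\it Step 2: expansion.} We need three classical identities for skew-symmetric matrices $E,F$ (see \cite{stem,iw}):
\begin{gather}
\Pf(E+F)=\sum_J\sgn(J,J^c)\Pf E_J\Pf F_{J^c},\label{p1}\\
\det(1-EF)=\Bigl(\sum_S\Pf E_S\Pf F_S\Bigr)^2,\label{p2}\\
\Pf(s_{ij})_S=s_S .\label{p3}
\end{gather}
All sets in them have even size, $E_S$ is a principal submatrix, and $\sgn$ is the sign of the shuffle. The last identity is Schur's.

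For odd $|S|$, let $\Pf(a,E)_S$ be the Pfaffian of $E_S$ bordered by a first row $(0,a_S^T)$. Apply (\ref{p2}) to $\hat G$ and $\hat A$ bordered in this way by $\hat\rho$ and $\epsilon a$. By the Schur complement formula the determinant is $f^2\bigl(1+2\epsilon a^T(1-\hat G\hat A)^{-1}\hat\rho\bigr)+O(\epsilon^2)$. The terms of order $\epsilon$ are linear in $a$, so we may replace $a$ by $C$ in them. This gives
\begin{equation}\label{exp}
f=\sum_{|S|\ \mathrm{even}}\Pf\hat G_S\Pf\hat A_S,\qquad fX=\sum_{|S|\ \mathrm{odd}}\Pf(\hat\rho,\hat G)_S\Pf(C,\hat A)_S .
\end{equation}

Now take $K=\operatorname{diag}(b_i)$ and $\rho=(e^{\eta_i})$, with $b_{N+1}=\eta_{N+1}=\zeta_{N+1}=0$ and $c_{N+1}=1$. For distinct $i,j\le N+1$,
$$\hat G_{ij}=s_{ij}e^{\eta_i+\eta_j},\qquad \hat A_{ij}=Z_{ij}+s_{ij}c_ic_j,\qquad Z_{ij}=\frac{2m_4\zeta_i\zeta_j}{b_i+b_j}.$$
Add a first index with $b_0=1/\epsilon$ to (\ref{p3}) and expand in $\epsilon$. For odd $|S|$ this yields
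$$\Pf(1,s)_S=s_S,\qquad \Pf(b,s)_S=b_Ss_S .$$
So in both sums of (\ref{exp}) the first factor is $s_Se^{\eta_S}$.

Expand the second factor by (\ref{p1}), writing $S=J\sqcup I'$ with $Z$ on $J$. The border $\hat\zeta$ is assigned to $Z$, and the borders $(c_i)$ and $(b_ic_i)$ to the other summand. Reordering the $\zeta_j$ cancels the signs in the definition of the Pfaffian. Hence $\Pf Z_J$ for even $|J|$, and $\Pf(\hat\zeta,Z)_J$ for odd $|J|$, equal $m_4^{\lfloor|J|/2\rfloor}H_J\zeta_J$. The shuffle sign is absorbed by
$$\sgn(J,I')\,s_S=s_J\,s_{I'}\prod_{j\in J,\ i\in I'}s_{ji}.$$
Terms with $N+1\in J$ vanish. In $I'$ the index $N+1$ contributes a factor $1$, and its presence is determined by the required parity of $|I'|$. Thus $I=I'\setminus\{N+1\}$ runs once over all sets disjoint from $J$. We find that $f$ is as in (\ref{ns}) and that $X=(1,v,\psi)$, with
$$f\psi=\gamma,\qquad fv=\sum_{|J|\ \mathrm{even}}m_4^{|J|/2}b_IT_{IJ}.$$

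{\it Step 3: the field $u$.} Here (\ref{z}) reads $z_\nu-z=p_\nu+v-v_\nu+2m_4\psi\psi_\nu$. Compare this with (\ref{mat}), using $\partial T_{IJ}=(b_I+b_J)T_{IJ}$. For $m_4\ne0$ it follows that
$$w=-\frac1{2f}\sum_{|J|\ \mathrm{even},\ J\ne\emptyset}m_4^{|J|/2-1}b_JT_{IJ}$$
satisfies $w_\nu-w=\psi\psi_\nu$. By continuity the same holds for $m_4=0$. By Lemma \ref{gauge}, the fields $u=v+m_2w=g/f$ and $\psi$ solve (\ref{nl}), with the $M$ of (\ref{mat}).

This proves (\ref{b1})--(\ref{b3}) on every square where $f$ is invertible. On an arbitrary square replace $\rho$ by $\epsilon\rho$. The equations are polynomial in $\epsilon$ and hold for small $\epsilon$, so they hold for $\epsilon=1$.
\end{proof}

\begin{remark}
For $N=2$ and $c_i=1$, formula (\ref{ns}) is the two-supersoliton solution of \cite{carstea}. The modified three-soliton coefficient $\Delta_{ij}$ of the second discretisation there comes from the weight $b_I+b_J/2$ in $g$. The functions $f$ and $\gamma$ do not depend on $m_2$. The three-soliton formulas in the arXiv version of \cite{carstea} contain some misprints, for example in factors of $2$, and should be read as the case $N=3$ of (\ref{ns}).
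\end{remark}

\subsection{Semidiscrete limit}

Fix the $k_i$, with $e^{k_i+k_j}\ne1$ for all $i,j$, and put $t=mh$. In (\ref{b1})--(\ref{b3}) the coefficient of each monomial in the $e^{\eta_i}$ vanishes, because the proof allows arbitrary phases in $\rho$. Divide these coefficients by $h$ and let $h\to0$. The limits are the corresponding coefficients in Carstea's semidiscrete system
\begin{gather*}
D_t\gamma_n\cdot f_n=\gamma_{n+1}f_{n-1}-\gamma_{n-1}f_{n+1},\\
D_tg_n\cdot f_n-(g_{n+1}f_{n-1}-g_{n-1}f_{n+1})-\tfrac{m_1}{2}D_t\gamma_n\cdot\gamma_n+m_2\gamma_{n+1}\gamma_{n-1}=0,\\
g_{n+1}f_{n-1}-g_{n-1}f_{n+1}-f_{n+1}f_{n-1}+f_n^2+\tfrac{m_3}{2}D_t\gamma_n\cdot\gamma_n+m_4\gamma_{n+1}\gamma_{n-1}=0,
\end{gather*}
where $D_t$ is the Hirota derivative. So under (\ref{cond}), formula (\ref{ns}) solves this system for every $N$, with $b_i=\tanh(k_i/2)$ and $\eta_i=k_in+2t\sinh k_i$.

\subsection{Admissible parameters}

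The parameters $m_i$ first enter the equations at second order in the $\zeta_i$. That order already shows that (\ref{cond}) cannot be relaxed.

\begin{proposition}\label{nec}
Let $N=2$, $c_1=c_2=1$, $b_1\ne b_2$ and $\zeta_1\zeta_2\ne0$. In (\ref{ns}) replace the coefficients of $\zeta_1\zeta_2e^{\eta_1+\eta_2}$ in $f$ and $g$ by arbitrary complex numbers $f_*$ and $g_*$. If the result solves (\ref{b1})--(\ref{b3}), then (\ref{cond}) holds.
\end{proposition}

\begin{proof}
The equations at order $\zeta_1\zeta_2$ are linear and homogeneous in $(f_*,g_*,m_1,\dots,m_4)$. After subtracting a solution given by Theorem \ref{sol}, we may assume $m_2=m_4=0$. We must show that $m_1=m_3=0$.

Put $q_i=e^{h\omega_i}\ne0,1$ and $D=\prod_{i,\nu}(p_\nu-b_i)$. Then
$$\gamma_{12}\gamma=\zeta_1\zeta_2e^{\eta_1+\eta_2}\bigl(q_1-q_2+s_{12}q_1(q_2-1)e^{\eta_1}+s_{12}q_2(q_1-1)e^{\eta_2}\bigr).$$
In (\ref{b2}), the coefficient of $\zeta_1\zeta_2e^{2\eta_1+\eta_2}$ is $-m_1s_{12}q_1(q_2-1)$, so $m_1=0$. The coefficient of $\zeta_1\zeta_2e^{\eta_1+\eta_2}$ is then $-8hb_1b_2(b_1+b_2)g_*/D$, so $g_*=0$. The same two coefficients in (\ref{b3}) give
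\begin{gather*}
(b_1+b_2)^2f_*=m_3(b_1-b_2),\\
p_1p_2(b_1+b_2)^2f_*=m_3(b_1-b_2)(p_1p_2-b_1b_2).
\end{gather*}
Hence $m_3b_1b_2(b_1-b_2)=0$, and $m_3=0$.
\end{proof}

\section{Completeness of the supersolitons}

Let $R$ be the rectangle $0\le n_\nu\le L_\nu$, with $L_\nu\ge1$. In this section $n=(n_1,n_2)$, $L=(L_1,L_2)$, and $\ee_\nu$ are the unit vectors. Call a solution of (\ref{nl}) on $R$ {\it regular} if
$$p_\nu+u(n)-u(n+2\ee_\nu)$$
is invertible whenever $n$ and $n+2\ee_\nu$ lie in $R$. This is a finite set of inequations on the body of $u$, and it places no restriction on $\psi$.

\begin{theorem}\label{complete}
Assume (\ref{cond}), and let $(u,\psi)$ solve (\ref{nl}) on $R$. The following are equivalent.
\begin{enumerate}
\item[(i)] The solution is regular.
\item[(ii)] On $R$ one has $u=u_0+g/f$ and $\psi=\gamma/f$, where $u_0\in\Lambda_0$ is a constant and $(f,g,\gamma)$ is a supersoliton (\ref{ns}) with $f$ invertible on $R$.
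\end{enumerate}
In (ii) one can always take $N=L_1+L_2+1$, with distinct $b_i$ and invertible $c_i$. There are regular solutions for which no smaller $N$ is possible.
\end{theorem}

The idea is to let the $b_i$ merge at $-p_1$ and $-p_2$. There the map from the soliton parameters to the boundary values becomes triangular.

\begin{proof}
The potential $w$ is unique up to a constant and has nilpotent increments. By Lemma \ref{gauge} and Step 3 of the proof of Theorem \ref{sol}, we may therefore assume $m_2=0$, so that $u=v$.

{\it Step 1: (ii) implies (i).} For $\zeta=0$, the sum of (\ref{b2}) and (\ref{b3}) gives
$$(p_1+p_2)(ff_{12}-f_1f_2)=2(g_{12}f-gf_{12}).$$
For the functions (\ref{ns}) this identity is rational and homogeneous in $(p_1,p_2,b_1,\dots,b_N)$. So it holds without the normalisation $p_1-p_2=2$, and we may let the two lattice parameters coincide. For $v=g/f$ this gives
\begin{equation}\label{line}
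(p_\nu+v-v_{\nu\nu})\,ff_{\nu\nu}=p_\nu f_\nu^2\qquad(\zeta=0).
\end{equation}
Applied to the body of a supersoliton, (\ref{line}) proves (i).

{\it Step 2: confluent supersolitons.} Let $N=L_1+L_2+1$. Let $Q(b)$ be a monic polynomial of degree $N$, coprime to $Q(-b)$, with $Q(p_\nu)\ne0$. Identify $\mathbb C^N$ with $\cA=\mathbb C[b]/(Q)$ through the basis $1,b,\dots,b^{N-1}$. Let $K$ be multiplication by $b$, and put
$$\rho(n)=\prod_\nu\left(\frac{p_\nu+b}{p_\nu-b}\right)^{n_\nu}\in\cA,\qquad n_\nu\ge0 .$$
The columns $c,\zeta$ are now linear functionals on $\cA$. Formula (\ref{exp}) defines $f$, $g=fX^1$ and $\gamma=fX^2$ as polynomials in $c,\zeta$ whose coefficients are holomorphic in $Q$. By (\ref{mat}) they do not depend on the basis of $\cA$.

If the roots $b_i$ of $Q$ are simple, these polynomials are given by (\ref{ns}), where $c(q)=\sum c_iq(b_i)$ and $\zeta(q)=\sum\zeta_iq(b_i)$. By continuity, (\ref{line}) holds for every $Q$. We need two further facts.

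(a) {\it If $\rho(n)$ lies in an ideal $U$ of $\cA$, then $f,g,\gamma$ at $n$ are those built from the restrictions of $K,c,\zeta$ to $U$.} Indeed, use a basis that begins with a basis of $U$. By uniqueness in (\ref{syl}), $G$ vanishes outside the leading block. The leading blocks of $G$ and $A$ solve the restricted equations. Only these blocks and their borders contribute to (\ref{exp}).

(b) {\it For complex $c$ and $\zeta=0$, the first variations at a point $n$ are
$$\delta f=\delta c\bigl(\rho\,\Phi^{(2)}\bigr),\qquad \delta\gamma=\delta\zeta\bigl(\rho\,\Phi^{(1)}\bigr).$$
Here $\Phi^{(r)}(\lambda)$ is $f$ with $\rho$ replaced by $(\lambda-K)^r(\lambda+K)^{-r}\rho$.} The denominator of this rational function divides a power of $Q(-\lambda)$. So putting $\lambda=b$ defines an element of $\cA$ that depends continuously on $Q$. For simple roots, (b) is read off from (\ref{ns}), because $\Phi^{(r)}(b_j)$ is $f$ with each $e^{\eta_i}$ multiplied by $s_{ji}^r$, and $s_{jj}=0$. The general case follows by continuity. Note that
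\begin{equation}\label{shift}
\Phi^{(1)}(-p_\nu)=f_\nu,\qquad \Phi^{(2)}(-p_\nu)=f_{\nu\nu}.
\end{equation}

{\it Step 3: matching the body on two sides.} Assume (i), and let $v^\circ$ be the body of the given field $u$. Let $\Gamma$ be the set of the $N$ points of $R$ with $n_1=L_1$ or $n_2=L_2$. Take $Q$ equal to
$$Q_0=(b-\beta)(b+p_1)^{L_1}(b+p_2)^{L_2},\qquad \beta\ne0,\pm p_1,\pm p_2 .$$
This is allowed because $h\ne0,\pm1$.

For $n\in\Gamma$, the ideal $U(n)$ generated by $\rho(n)$ has dimension $N-n_1-n_2$. Along each side of $\Gamma$ these ideals form a chain, with $U(n+\ee_\nu)=(b+p_\nu)U(n)$ of codimension one in $U(n)$. Also $U(0,L_2)+U(L_1,0)=\cA$. Hence the $\rho(n)$, $n\in\Gamma$, form a basis of $\cA$. We use
$$x(n)=c(\rho(n)),\qquad \xi(n)=\zeta(\rho(n)),\qquad n\in\Gamma,$$
as coordinates. By (a), the fields at $n\in\Gamma$ depend only on the coordinates at the points of $\Gamma$ from $n$ to the corner $L$. So the Jacobian matrices $\partial v/\partial x$ and $\partial\psi/\partial\xi$ on $\Gamma$ are triangular.

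We set $\xi=0$ and choose complex values of $x$, starting from $L$. The ideal $U(L)$ is the eigenline of $K$ for $\beta$. By (a), the fields at $L$ and at $L+\ee_\nu$ are those of a single soliton. In particular
$$f(L)=1+x(L),\qquad g(L)=\beta x(L),\qquad \gamma(L)=\xi(L).$$
After subtracting a constant from $u$, we may assume that $v_*=v^\circ(L)$ differs from $0,\pm p_1,\pm p_2$. For $\beta\neq v_*$ put $x(L)=v_*/(\beta-v_*)$. Then $f(L)\ne0$ and $v(L)=v_*$, and the diagonal entries of both Jacobians at $L$ are nonzero.

The values of this single soliton at $L\pm\ee_\nu$ are
$$v_\nu^\pm=\frac{(p_\nu\pm\beta)v_*}{p_\nu\mp\beta\pm2v_*}.$$
They are nonconstant functions of $\beta$. So for all but finitely many $\beta$ they are finite, $f(L+\ee_\nu)\neq0$, and
\begin{equation}\label{gen}
p_\nu+v^\circ(L-\ee_\nu)-v_\nu^+\ne0,\qquad v^\circ(L-\ee_\nu)\ne v^-_\nu .
\end{equation}
Fix such a $\beta$.

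Now move from $L$ along the side of direction $\nu$. Suppose that we have reached a point $n$ and that the earlier coordinates have been chosen. The quantities $f_\nu\ne0$, $f_{\nu\nu}\ne0$ and $v_{\nu\nu}$ are then fixed. A variation of $x(n)$ or $\xi(n)$ alone vanishes on $(b+p_\nu)U(n)$. So (b) and (\ref{shift}) give, at $n$,
$$\frac{\partial f}{\partial x(n)}=f_{\nu\nu},\qquad \frac{\partial\gamma}{\partial\xi(n)}=f_\nu .$$
Thus $f(n)$ is a nonconstant affine function of $x(n)$. Choose $x(n)$ so that
$$f(n)=\frac{p_\nu f_\nu^2}{f_{\nu\nu}\,(p_\nu+v^\circ(n)-v_{\nu\nu})}.$$
The denominator is nonzero by (\ref{gen}) at the first step, and by regularity afterwards. Then $f(n)\ne0$, and (\ref{line}) gives $v(n)=v^\circ(n)$. The diagonal entries of the two Jacobians are $-p_\nu f_\nu^2/f^2$ and $f_\nu/f$, both nonzero. By induction, $v=v^\circ$ and $f\neq0$ on $\Gamma$, and both Jacobians are invertible.

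We also claim that the form $(q,q')\mapsto c(qq')$ on $\cA$ is nondegenerate. Otherwise $c$ vanishes on a minimal ideal, that is, on one of the three eigenlines of $K$. It does not vanish on $U(L)$, since $x(L)\ne0$. The eigenline for $-p_\nu$ and $U(L)$ together span $U(L-\ee_\nu)$. If $c$ vanished on that eigenline, (a) would give $v(L-\ee_\nu)=v_\nu^-$, contrary to (\ref{gen}).

{\it Step 4: separating the roots.} By the implicit function theorem, for every $Q$ near $Q_0$ there is a nearby complex $c$ with $v=v^\circ$ on $\Gamma$. The nonvanishing of $f$ on $\Gamma$, the invertibility of the Jacobians and the nondegeneracy of $c(qq')$ are open conditions, so they persist. Fix such a $Q$ with simple roots different from $-p_1,-p_2$. We now have a soliton (\ref{ns}) with distinct $b_i$, and nondegeneracy says that all $c_i\ne0$.

{\it Step 5: the nilpotent parts.} The given data lie in a finitely generated Grassmann subalgebra. Let $\mathfrak n$ be its nilpotent maximal ideal. The fields of the soliton agree with the given ones on $\Gamma$ modulo $\mathfrak n$. Suppose that they agree modulo $\mathfrak n^r$, with $r\ge1$. A change of the parameters by $\delta c,\delta\zeta\in\mathfrak n^r$ changes $(v,\psi)$, modulo $\mathfrak n^{r+1}$, by the two complex Jacobians applied to $\delta c$ and $\delta\zeta$. These are invertible, so an even $\delta c$ and an odd $\delta\zeta$ give agreement modulo $\mathfrak n^{r+1}$. After finitely many steps the agreement on $\Gamma$ is exact. The bodies of the $c_i$ are unchanged.

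{\it Step 6: the rest of the rectangle.} Consider a square where $f_1,f_2,f_{12}$ are invertible and the two solutions agree at these three vertices. Modulo nilpotents, (\ref{b3}) reads $ff_{12}=f_1f_2(1-u_1+u_2)$. The last factor is invertible because the given fields solve (\ref{nl}). So $f$ is invertible, and both solutions satisfy (\ref{mout}) and (\ref{con}) on the square. These equations can be written as
\begin{gather*}
M\bigl(p_2-p_1+\la X_1,X_2\ra-\la X_{12},X_1-X_2\ra\bigr)=p_1+p_2,\\
X=X_{12}-M(X_1-X_2).
\end{gather*}
Since $p_1+p_2\ne0$, they determine $M$ and $X$. Descending induction on $n_1+n_2$ proves (ii).

{\it Step 7: optimality.} On $\Gamma$ put $u=0$ and let the values of $\psi$ be $L_1+L_2+1$ distinct generators of $\Lambda$. The recursion of Step 6 extends these data to a solution in which $u$ has zero body, and this solution is regular. For any supersoliton, the degree-one part of $\psi(n)$ is a complex linear combination of the degree-one parts of the $\zeta_i$. So at least $L_1+L_2+1$ solitons are needed.
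\end{proof}

\begin{remark}
The field $M$ determines $f$ up to a factor $a(n_1)a'(n_2)$. Therefore every solution of (\ref{b1})--(\ref{cond}) on $R$ with $f$ invertible and $g/f$ regular has the form (\ref{ns}), up to such a common factor and the shift $g\mapsto g+u_0f$.
\end{remark}

\section{Conclusions}

In the family (\ref{b1})--(\ref{b3}), the existence of a two-supersoliton solution of Hirota form is equivalent to (\ref{cond}), and it implies the existence of $N$-supersoliton solutions for all $N$. By Lemma \ref{gauge} and a scaling of $\psi$, all these systems with $m_4\neq0$ are forms of the equation of Xue, Levi and Liu. Each term of the tau functions is a product of two-body factors and a single sum over pairings of its fermionic indices. On a finite rectangle these solutions exhaust the regular ones. The number of solitons grows with the rectangle, and we have not addressed the limit of an infinite domain.

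\begin{thebibliography}{100}
\bibitem{manin} Yu. I. Manin, A. O. Radul, Comm. Math. Phys. 98, 65, (1985)
\bibitem{mathieu} P. Mathieu, J. Math. Phys. 29, 2499, (1988)
\bibitem{lm} Q. P. Liu, M. Ma\~nas, {\it Pfaffian solutions for the Manin--Radul--Mathieu SUSY KdV and SUSY sine-Gordon equations}, arXiv:solv-int/9806005
\bibitem{crg} A. S. Carstea, A. Ramani, B. Grammaticos, Nonlinearity 14, 1419, (2001)
\bibitem{hz} J. Hietarinta, D.-J. Zhang, J. Phys. A: Math. Theor. 42, 404006, (2009)
\bibitem{nah} F. W. Nijhoff, J. Atkinson, J. Hietarinta, J. Phys. A: Math. Theor. 42, 404005, (2009)
\bibitem{zz} D.-J. Zhang, S.-L. Zhao, Stud. Appl. Math. 131, 72, (2013)
\bibitem{xll} L.-L. Xue, D. Levi, Q. P. Liu, J. Phys. A: Math. Theor. 46, 502001, (2013); arXiv:1311.0152
\bibitem{carstea} A. S. Carstea, J. Phys. A: Math. Theor. 48, 285201, (2015); arXiv:1412.1334
\bibitem{ct} A. S. Carstea, T. Takenawa, {\it Super-QRT and 4D-mappings reduced from the lattice super-KdV equation}, arXiv:1907.13212
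\bibitem{ns} J. J. C. Nimmo, W. K. Schief, Proc. R. Soc. Lond. A 453, 255, (1997)
\bibitem{doliwa} A. Doliwa, J. Geom. Phys. 57, 1171, (2007); arXiv:nlin/0601057
\bibitem{lw} I. Loris, R. Willox, J. Math. Phys. 40, 1420, (1999)
\bibitem{ih} M. Iwao, R. Hirota, J. Phys. Soc. Japan 69, 59, (2000)
\bibitem{tsuchida} T. Tsuchida, {\it New reductions of integrable matrix PDEs: $Sp(m)$-invariant systems}, arXiv:0712.4373
\bibitem{stem} J. R. Stembridge, Adv. Math. 83, 96, (1990)
\bibitem{iw} M. Ishikawa, M. Wakayama, J. Combin. Theory Ser. A 113, 113, (2006)
\end{thebibliography}
\end{document}
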